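\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}

\title{A Simple FPTAS for 0-1 Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin (2019) showed that 0-1 knapsack can be $(1+\eps)$-approximated
deterministically in
$O(n\log\frac1\eps+(\frac1\eps)^{9/4}/2^{\Omega(\sqrt{\log(1/\eps)})})$ time.
His proof uses a multi-level number-theoretic construction, and the later
near-quadratic algorithms use additive combinatorics. We give a short proof that
needs neither, and that yields the better bound
$O(n\log\frac1\eps+(\frac1\eps)^2\log^3\frac1\eps)$. The algorithm is a single
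dynamic program. It groups items of nearly equal profit and allows fractional
items, provided that each group contributes a whole number of items in total.
\end{abstract}

\section{Introduction}

\subsection{Background}

An instance of \emph{0-1 knapsack} consists of a capacity $W$ and $n$ items with
weights $w_i$ and profits $p_i$. Its optimum $\OPT$ is the largest total profit
of a set of items of total weight at most $W$. A $(1+\eps)$-approximation
algorithm returns a number $\SOL$ with $\SOL\le\OPT\le(1+\eps)\SOL$. It is a
\emph{fully polynomial-time approximation scheme} (FPTAS) if its running time is
polynomial in $n$ and $1/\eps$. Table~\ref{history} lists the main results.

\begin{table}[ht]
\centering
\caption{Selected FPTASs for 0-1 knapsack. $\tilde O$ hides polylogarithmic factors.}
\label{history}
\smallskip
\begin{tabular}{l|l|l}
\hline\hline
$\tilde O(n+\eps^{-4})$ & Ibarra and Kim \cite{IK75}; Lawler \cite{Law79} & 1975, 1979\\
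$\tilde O(n+\eps^{-3})$ & Kellerer and Pferschy \cite{KP04} & 2004\\
$\tilde O(n+\eps^{-12/5})$ & Chan \cite{Chan18} & 2018\\
$\tilde O(n+\eps^{-9/4})$ & Jin \cite{Jin19} & 2019\\
$\tilde O(n+\eps^{-11/5})$ (randomized) & Deng, Jin and Mao \cite{DJM23} & 2023\\
$\tilde O(n+\eps^{-2})$ & Chen et al.\ \cite{CLMZ24}; Mao \cite{Mao24} & 2024\\
$\tilde O(n+\eps^{-1.981})$ (randomized) & Chen et al.\ \cite{CLMZ26} & 2026\\
\hline
$O(n\log\frac1\eps+\eps^{-2}\log^3\frac1\eps)$ & \textbf{This work} & \\
\hline\hline
\end{tabular}
\end{table}

Jin \cite{Jin19} reached the exponent $9/4$ by extending a number-theoretic
rounding lemma of Chan \cite{Chan18} to many levels. His algorithm also uses a
greedy exchange lemma, an FPTAS for subset sum, and fast $(\min,+)$-convolution.

The later improvements depend on the structure of dense subset sums
\cite{BW21}. Mao \cite{Mao24} applies the resulting exchange lemma of
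\cite{DJM23} recursively, together with Chan's algorithm, and solves the
remaining case by geometric divide and conquer. Chen, Lian, Mao and Zhang
\cite{CLMZ24} derive a proximity theorem and use it to decompose both the items
and the range of capacities. Their subquadratic algorithm \cite{CLMZ26}, for
polynomially bounded integer inputs, combines that decomposition with recent
algorithms for integer convolution. In the setting of exact algorithms, Vaughn
\cite{Vau26} has simplified the additive-combinatorial step by deriving it from
Kneser's theorem.

\subsection{Our results}

We give an elementary proof of the following theorem.

\begin{theorem}\label{main}
For every $0<\eps<1$, 0-1 knapsack can be $(1+\eps)$-approximated
deterministically in $O(n\log\frac1\eps+(\frac1\eps)^2\log^3\frac1\eps)$ time.
\end{theorem}

Since $\log^3\frac1\eps\cdot2^{\sqrt{\log(1/\eps)}}=O(\eps^{-1/4})$, the main
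theorem of \cite{Jin19} follows at once.

\begin{corollary}[{\cite[Theorem 1]{Jin19}}]
0-1 knapsack can be $(1+\eps)$-approximated deterministically in
$O(n\log\frac1\eps+(\frac1\eps)^{9/4}/2^{\Omega(\sqrt{\log(1/\eps)})})$ time.
\end{corollary}

Up to logarithmic factors, the bound in Theorem~\ref{main} is that of
\cite{CLMZ24,Mao24}; the contribution is the proof. It uses no number theory,
additive combinatorics or fast general convolution, and it does not solve the
profit scales separately and merge them. From outside we take only textbook
facts: the fractional greedy algorithm, linear programming duality, heaps and
search trees. We also call Lawler's algorithm \cite{Law79} on inputs with
$n\gg\eps^{-4}$, only to replace $\log n$ by $\log\frac1\eps$ in the time bound.

\subsection{Outline of our algorithm}

Let $N=\Theta(1/\eps)$ and scale the profits so that $\OPT=\Theta(N^2)$. We may
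then lose $O(N)$ profit. Bucket $j$ holds the items with profit in $[jN,(j+1)N)$.

\paragraph{Relaxation.}
We allow fractional items, but require the number of items taken from each
bucket to be an integer. Such a solution can be made integral at a total loss of
one bucket width, however many buckets it uses (Lemma~\ref{rounding}). In
return, the least weight needed to get profit $y$ from $t$ items of bucket $j$
becomes a convex function of $y$.

\paragraph{One grid for each count.}
Taking $t$ items from bucket $j$ earns at least $jtN$. This step of the dynamic
program can therefore round profits to multiples of $jt$, and it reads only
$O(N^2/(jt))$ table entries. By convexity, it takes time nearly linear in that
number. The total is governed by the harmonic sum
\[
\sum_{j,t\le 2N}\frac{N^2}{jt}=O(N^2\log^2N).
\]

\paragraph{Evaluating the convex functions.}
The function for $(j,t)$ is needed at only $O(N/t)$ grid points
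(Lemma~\ref{window}). A binary search for a Lagrange multiplier evaluates it in
$\tilde O(N/j)$ time (Lemma~\ref{oracle}). The product is again
$\tilde O(N^2/(jt))$.

\paragraph{Earlier ideas that we use.}
The closest precedent is Mao's observation \cite{Mao24} that the errors from
convexifying a profit function over short intervals do not add up.
Lemma~\ref{rounding} plays that role here. Its proof is the familiar argument
that leaves two fractional variables under cardinality constraints, as in
Caprara et al.\ \cite{CKPP00}. Bienstock and McClosky \cite{BM12} fix the number
of items in classes of nearly equal cost in this way, and enumerate the count
vectors. Buckets of equal width appear in the subset sum FPTAS of Kellerer et
al.\ \cite{KMPS03}, and rounding a profit in proportion to its size goes back to
Lawler \cite{Law79}. Convex convolution was used for items of equal profit in
\cite{KP04,Chan18}, and Chan also changes the grid between steps. What we add is
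to treat a whole bucket at once, on a grid chosen by the count, together with a
fast way to evaluate the functions this requires.

\section{Preliminaries}\label{prelim}

Arithmetic operations and comparisons take unit time, and our bounds do not
depend on the magnitudes of the input numbers. In time bounds,
$\log\frac1\eps$ means $\max\{1,\log_2\frac1\eps\}$. We assume $0<w_i\le W$ and
$p_i>0$ for all $i$. For $x\in\R^n$, write $p(x)=\sum_ip_ix_i$ and
$w(x)=\sum_iw_ix_i$. Sets of items are identified with their indicator vectors.

Let $N=\lceil22/\eps\rceil$. Lawler's deterministic FPTAS \cite{Law79} runs in
$O(n\log\frac1\eps+\eps^{-4})$ time, which proves Theorem~\ref{main} when
$n>N^4$. So assume $n\le N^4$. Sorting the items then takes $O(n\log N)$ time.

The \emph{greedy order} lists items by nonincreasing $p_i/w_i$. Among fractional
selections from a set of items, a prefix of this order whose last item may be
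fractional has the most profit for its weight and the least weight for its
profit. In particular, the longest integral prefix that fits a given capacity is
within one item's profit of the optimum for that capacity. The better of this
prefix and the most profitable item thus has profit at least $\OPT/2$. Scale the
profits so that this value is $N^2$. Then $N^2\le\OPT\le2N^2$, and the
\emph{buckets}
\[
B_j=\{i: jN\le p_i<(j+1)N\},\qquad 0\le j\le 2N,
\]
contain all the items.

For each $j\ge1$, round the profits in $B_j$ down to multiples of $j$. Every item
stays in its bucket and loses at most a $1/N$ fraction of its profit. Bucket
$B_j$ now has integer profits, with at most $\lceil N/j\rceil=O(N/j)$ distinct
values. From here on, $p_i$ and the greedy order refer to the rounded profits.
The optimum $\OPT'$ of the rounded instance satisfies
\begin{equation}\label{opt}
\OPT-2N\le\OPT'\le\OPT\le2N^2.
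\end{equation}

\section{Two standard tools}

\subsection{Rounding relaxed solutions}

Call $x\in[0,1]^n$ a \emph{relaxed solution} if $\sum_{i\in B_j}x_i$ is an
integer for every $j$.

\begin{lemma}\label{rounding}
For every relaxed solution $x$ there is a set $S$ of items with $w(S)\le w(x)$
and $p(S)\ge p(x)-N$.
\end{lemma}

\begin{proof}
No bucket contains exactly one fractional coordinate. Suppose that $x$ has at
least three fractional coordinates. Then one bucket has three of them, or two
buckets have two each. Either way there are two linearly independent vectors of
the form $e_i-e_{i'}$, where $i$ and $i'$ are fractional coordinates in a common
bucket. Some nonzero combination $z$ of these vectors has $w(z)=0$, and we choose
its sign so that $p(z)\ge0$. Move $x$ in direction $z$ until another coordinate
becomes integral. The weight and the bucket sums are unchanged, and the profit
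does not decrease.

Repeat until at most two fractional coordinates remain. If there are two, they
lie in one bucket and sum to $1$. Take the lighter of the two items and drop the
other. This does not increase the weight. It loses less than $N$ profit, since
the two profits differ by less than $N$.
\end{proof}

\subsection{Convolution with a convex sequence}

\begin{lemma}[cf.\ \cite{SMAWK,KP04,Chan18}]\label{conv}
Let $a$ and $b$ be real sequences indexed by integer intervals of total length
$m$, and let $b$ be convex. All values $c_k=\min_i(a_i+b_{k-i})$ can be computed
in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
Let $i(k)$ be the smallest minimizer for $c_k$. We claim that $i(k)$ is
nondecreasing. Suppose that $k<k'$ but $i=i(k)>i'=i(k')$. The indices $k-i'$ and
$k'-i$ lie between $k-i$ and $k'-i'$ and have the same sum as these two. By
convexity,
\[
(a_{i'}+b_{k-i'})+(a_i+b_{k'-i})\le(a_i+b_{k-i})+(a_{i'}+b_{k'-i'})=c_k+c_{k'}.
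\]
The second term on the left is at least $c_{k'}$, so $i'$ is also a minimizer for
$c_k$. This contradicts the choice of $i$.

Now find $i(k)$ for the middle value of $k$ by scanning. Recurse on the smaller
values of $k$ with candidates $i\le i(k)$, and on the larger values with
candidates $i\ge i(k)$. Each of the $O(\log m)$ levels takes $O(m)$ time.
\end{proof}

\section{Approximating a single bucket}

Fix $j\ge1$. For $1\le t\le|B_j|$, let $X_t$ be the set of vectors in $[0,1]^n$
that are supported on $B_j$ and have coordinate sum $t$. The largest profit of a
vector in $X_t$ is the sum $P_t$ of the $t$ largest profits in $B_j$. Let $Y_t$
be the total profit of the first $t$ items of $B_j$ in greedy order, with $Y_0=0$
and $Y_{|B_j|+1}=Y_{|B_j|}$.

\subsection{Restricting the range of profits}

The next lemma shows that the count $t$ is needed only for profits near $Y_t$.

\begin{lemma}\label{window}
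For every nonempty $S\subseteq B_j$ there are $1\le t\le|B_j|$ and $x\in X_t$
such that $p(x)=p(S)$, $w(x)\le w(S)$, and $Y_{t-1}\le p(S)\le Y_{t+1}$.
\end{lemma}

\begin{proof}
Let $z$ be the fractional greedy prefix of $B_j$ with profit $p(S)$, and let
$\tau>0$ be its coordinate sum. Then $w(z)\le w(S)$ and
$Y_{\lfloor\tau\rfloor}\le p(S)\le Y_{\lceil\tau\rceil}$. Every point on the
segment from $S$ to $z$ has profit $p(S)$ and weight at most $w(S)$. Along this
segment, the coordinate sum moves from the positive integer $|S|$ to $\tau$. At
some point $x$ it therefore equals a positive integer
$t\in\{\lfloor\tau\rfloor,\lceil\tau\rceil\}$.
\end{proof}

\subsection{Approximation using Lagrange multipliers}

\begin{lemma}\label{oracle}
For each $1\le t\le|B_j|$ there is a convex function $h_t:\R\to\R$ with the
following properties.
\begin{enumerate}
\item[(a)] If $x\in X_t$ and $y\le p(x)$, then $h_t(y)\le w(x)$.
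\item[(b)] If $0\le y\le P_t$, then some $x\in X_t$ has $w(x)\le h_t(y)$ and
$p(x)\ge y/(1+1/N)$.
\item[(c)] After $O(|B_j|\log N)$ preprocessing, shared by all $t$, any value
$h_t(y)$ can be computed in $O((N/j+t\log N)\log N)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\ge0$, let
\[
G(\theta)=\min_{x\in X_t}\big(w(x)-\theta p(x)\big).
\]
This function is concave and nonincreasing. It equals the sum of the $t$ smallest
numbers $w_i-\theta p_i$ with $i\in B_j$. So it is piecewise linear, and each
breakpoint has the form $(w_i-w_{i'})/(p_i-p_{i'})$ with $w_i>w_{i'}$ and
$1\le p_i-p_{i'}\le N$.

We first build a list of multipliers that comes close to every breakpoint. Sort
the distinct weights in $B_j$. Mark the point $0$ and, for each gap $d$ between
consecutive weights, the points $d/N$ and $nd$. Divide each interval between
consecutive marks into $nN^2$ equal parts. Let $\Theta$ consist of the marks and
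the division points. It has size $N^{O(1)}$. We store only the sorted marks, from
which the $k$-th element of $\Theta$ is found in constant time.

Consider a breakpoint $\theta^*=(w_i-w_{i'})/(p_i-p_{i'})$, and let $d$ be the
largest gap between $w_{i'}$ and $w_i$. Then $d\le w_i-w_{i'}\le nd$, so
$\theta^*\in[d/N,nd]$. Both ends of this interval are in $\Theta$, and within it
consecutive points of $\Theta$ are at most $d/N^2$ apart. Hence some
$\theta\in\Theta$ satisfies
\begin{equation}\label{net}
\theta\le\theta^*\le(1+1/N)\,\theta.
\end{equation}
The same is true for $\theta^*=0$. Now define the convex function
\[
h_t(y)=\max_{\theta\in\Theta}\big(\theta y+G(\theta)\big).
\]

(a) For every $\theta\ge0$ we have
$\theta y+G(\theta)\le\theta y+w(x)-\theta p(x)\le w(x)$.

(b) Let $y'=y/(1+1/N)$. Since $y'\le P_t$, the linear program
$\min\{w(x):x\in X_t,\ p(x)\ge y'\}$ is feasible. By duality, an optimal $x$ has
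$w(x)=\max_{\theta\ge0}(\theta y'+G(\theta))$. This maximum is attained at a
point $\theta^*$ that is $0$ or a breakpoint of $G$. With $\theta$ as in
\eqref{net},
\[
w(x)=\theta^*y'+G(\theta^*)\le\theta y+G(\theta)\le h_t(y).
\]

(c) In preprocessing, split $B_j$ into $O(N/j)$ lists of equal profit and sort
each list by weight. Each list is then sorted by $w_i-\theta p_i$ for every
$\theta$. So a heap on the heads of the lists gives $G(\theta)$ in
$O(N/j+t\log N)$ time. As $\theta y+G(\theta)$ is concave in $\theta$, a binary
search that compares adjacent points of $\Theta$ finds its maximum with
$O(\log N)$ such evaluations.
\end{proof}

\section{Main algorithm}

\subsection{The dynamic program}

We maintain a set $L$ of (profit, weight) pairs, and write
\[
F(u)=\min\{v:(y,v)\in L,\ y\ge u\},
\]
where $\min\emptyset=\infty$. The function $F$ is nondecreasing. In round $j$,
the symbols $X_t,P_t,Y_t,h_t$ refer to bucket $B_j$.

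\begin{enumerate}
\item Let $L$ consist of the pairs $(p(S),w(S))$ for all prefixes $S$ of $B_0$ in
greedy order, including the empty one.
\item For $j=1,\dots,2N$, perform the following round.
\begin{enumerate}
\item For each $1\le t\le|B_j|$ with $jt\le2N$, put $s=jt$. Let $A$ and $D$ be
the sets of nonnegative multiples of $s$ that satisfy, respectively,
\[
\alpha\le2N^2,\ \ F(\alpha)<\infty
\qquad\text{and}\qquad
Y_{t-1}-s\le\beta\le\min\{Y_{t+1},P_t\}.
\]
For every $y\in A+D$, form the pair $(y,v)$ with
\[
v=\min\{F(\alpha)+h_t(\beta):\alpha\in A,\ \beta\in D,\ \alpha+\beta=y\}.
\]
\item After all $t$ have been handled, insert these pairs into $L$.
\end{enumerate}
\item Let $Z=\max\{y:(y,v)\in L,\ v\le W\}$, and return $\SOL=Z-4N$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{correct}
$\OPT-7N\le Z\le\OPT+4N$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} We claim that after round $j$, every $(y,v)\in L$ has a
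relaxed solution $x$, supported on $B_0\cup\dots\cup B_j$, with $w(x)\le v$ and
$p(x)\ge y/(1+1/N)$. This holds after Step~1, which we call round $0$. For a new
pair $(\alpha+\beta,F(\alpha)+h_t(\beta))$, take the solution of the old pair
that attains $F(\alpha)$, and add the vector that Lemma~\ref{oracle}(b) gives for
$\beta$. Their supports lie in different buckets, so the sum is a relaxed
solution, and the claim follows.

Apply the claim to the pair that defines $Z$. By Lemma~\ref{rounding} and
\eqref{opt},
\[
Z\le(1+1/N)(\OPT'+N)\le\OPT+4N.
\]

\emph{Lower bound.} Let $S$ be an optimal set for the rounded instance. Put
$S_j=S\cap B_j$ and
\[
u_j=\max\{0,\,p(S_0)-N\}+\Big(1-\frac2N\Big)\sum_{k=1}^jp(S_k)\ \in[0,2N^2].
\]
We show by induction that $F(u_j)\le w(S_0\cup\dots\cup S_j)$ after round $j$.
For $j=0$, use the longest greedy prefix of $B_0$ with weight at most $w(S_0)$.
Its profit is at least $p(S_0)-N$.

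Let $j\ge1$. If $S_j$ is empty, there is nothing to prove, because pairs are
never removed. Otherwise, apply Lemma~\ref{window} to $S_j$ to get $t$ and
$x\in X_t$, and put $s=jt$. Every profit in $B_j$ is at least $jN$, so
\[
s\le p(x)/N=p(S_j)/N\le2N.
\]
Thus round $j$ considers this $t$. Round $u_{j-1}$ and $p(S_j)$ down to multiples
$\alpha$ and $\beta$ of $s$. By induction, at the start of the round we have
$F(\alpha)\le w(S_0\cup\dots\cup S_{j-1})$, and so $\alpha\in A$. Since
$Y_{t-1}\le p(S_j)=p(x)\le\min\{Y_{t+1},P_t\}$, we also have $\beta\in D$.
Lemma~\ref{oracle}(a) gives $h_t(\beta)\le w(x)\le w(S_j)$. The round therefore
inserts a pair with weight at most $w(S_0\cup\dots\cup S_j)$ and profit
\[
\alpha+\beta\ge u_{j-1}+p(S_j)-2s\ge u_j.
\]
This completes the induction. At the end $F(u_{2N})\le W$, and \eqref{opt} gives
\[
Z\ge u_{2N}\ge\OPT'-N-\frac2N\cdot2N^2\ge\OPT-7N.\qedhere
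\]
\end{proof}

\begin{lemma}\label{time}
The algorithm runs in $O(n\log N+N^2\log^3N)$ time.
\end{lemma}

\begin{proof}
Keep $L$ in a balanced search tree ordered by profit, and store the minimum
weight in each subtree. Since $|L|=N^{O(1)}$, an insertion or an evaluation of
$F$ takes $O(\log N)$ time. Section~\ref{prelim}, Step~1, and the preprocessing
of the buckets take $O((n+N)\log N)$ time in total.

Fix a pair $(j,t)$ with $jt\le2N$. Both $A$ and $D$ consist of consecutive
multiples of $s=jt$. We have $|A|=O(N^2/(jt))$. Also
$Y_{t+1}-Y_{t-1}\le2(j+1)N\le4jN$, so
\[
|D|\le4N/t+2=O(N/t)=O(N^2/(jt)).
\]
By Lemma~\ref{oracle}(c), tabulating $h_t$ on $D$ takes time
\[
O\Big(\frac Nt\Big(\frac Nj+t\log N\Big)\log N\Big)
=O\Big(\frac{N^2}{jt}\log N+N\log^2N\Big).
\]
The same bound covers tabulating $F$ on $A$, computing the new pairs by
Lemma~\ref{conv}, inserting them, and scanning them in Step~3. There are
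$O(N\log N)$ pairs $(j,t)$, and $\sum_{j,t}1/(jt)=O(\log^2N)$. The sum over all
pairs is therefore $O(N^2\log^3N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{time} gives the time bound, since $N=O(1/\eps)$. By
Lemma~\ref{correct}, together with $\OPT\ge N^2$ and $N\ge22/\eps$,
\[
\OPT\ \ge\ \SOL\ \ge\ \OPT-11N\ \ge\ (1-\eps/2)\,\OPT\ \ge\ \OPT/(1+\eps).
\]
Undoing the scaling of the profits gives the answer for the original instance.
\end{proof}

\end{document}
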